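\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bq}{{\bf q}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cN}{{\cal N}}
\newcommand{\Pl}{\overleftarrow{P}}
\newcommand{\mj}[1]{\langle #1\rangle}
\newcommand{\ii}{{\rm i}}

\title{Jet-like bremsstrahlung of any number of photons\\
without compensating terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the emission of $n$ photons by a high-energy electron scattered
through a small angle. When the momentum transfer and the photon energy
fractions are small, the tree diagrams cancel to $n$ orders. The known
jet-like amplitudes make only the first of these cancellations explicit.
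We derive the impact factor for every $n$ and all helicities, with exact
mass dependence, in a form where all of them have been carried out. It
follows from the continuity equation for the product of the initial and
final wave functions. We find the order of magnitude of every helicity
amplitude, for any hierarchy of the small parameters, and prove that no
term of the formula exceeds it. This gives a bound on rounding errors
which is uniform in the soft and forward limits.
\end{abstract}

\section{INTRODUCTION}

{\bf The problem.} At high energy and small angles the amplitude of a
two-jet QED process is $M_{fi}=(s/q^2)J_1J_2$. Here $q$ is the momentum
of the exchanged photon and $J_{1,2}$ are impact factors. We consider the
tree-level impact factor of
\begin{equation}
e(p_1,\lambda_1)+\gamma^*(q)\to e(p_3,\lambda_3)
+\gamma(k_1,\Lambda_1)+\dots+\gamma(k_n,\Lambda_n)
\end{equation}
with helicities $\lambda_{1,3}=\pm1/2$ and $\Lambda_i=\pm1$. The electron
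mass is set to 1. Photon $i$ has energy fraction $x_i$ and transverse
momentum $x_i\bz_i$. The final electron has energy fraction $X_3=1-x$,
where $x=\sum x_i$, and $\bq$ is the transverse part of $q$. We also use
\begin{equation}
d_i=1+\bz_i^2,\qquad \omega_i=p_1k_i=\tfrac12x_id_i,\qquad
\omega=\sum_i\omega_i,\qquad \kappa=|\bq|+\omega .
\end{equation}
Thus $\omega_i$ is the photon energy in the rest frame of the initial
electron.

Carimalo, Schiller and Serbo \cite{CSS,CSS1} obtained $J_1$ for
$n\le3$ from helicity vertices; the case $n=2$ was first calculated in
\cite{KSSS}. They arranged the result so that the behaviour
$J_1\propto|\bq|$ is explicit, which removes large compensating terms.
For $n\ge2$, however, further compensations remain. If $|\bq|$ and all
$\omega_i$ are of order $\kappa\ll1$, a single diagram is of order
$\kappa^{-n}$, whereas the sum is of order $1$. An explicit factor $\bq$
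accounts for one of these $n$ powers.

{\bf Earlier results for arbitrary $n$.} Selection rules and the strictly
forward limit were studied by Carimalo \cite{Car}. The Berends--Giele
recursion \cite{BG} and worldline master formulae \cite{ABS,CEIR} are
exact, but their individual terms, or ordered integration sectors, have
the size of single diagrams. Special formulae exist for real photons of
equal helicity; see \cite{Con} and references therein.

The cancellations have been carried out in limiting cases. Soft-photon
theorems \cite{YFS,Eng} give the first two orders in the photon energies
at fixed momentum transfer. The classical limit \cite{BDKOS,BBMPTV} gives
the leading order when all photon momenta are scaled together, so the
order $\kappa^0$ quoted above is known. In particular, \cite{BDKOS}
contains all-multiplicity classical amplitudes for a spinless charge. The
algorithms of \cite{BCHK} improve the numerical accuracy of propagators
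and vertices in the infrared limits of a hard process. We know of no
earlier exact representation proved to be free of compensations for all
$n$ and all ratios of $|\bq|,\omega_1,\dots,\omega_n$.

{\bf The form of the result.} We write
\begin{equation}
J_1=\sqrt2\,(4\pi\alpha)^{(n+1)/2}\,X_3^{-1/2}\,\cM ,
\label{JM}
\end{equation}
omitting the azimuthal phase
${\rm e}^{\ii(\lambda_3\varphi_3-\lambda_1\varphi_1)}$ used in
\cite{CSS}. Equation (\ref{main}) below gives $\cM$ for all $n$ and all
helicities, in the whole jet kinematics. To describe its properties, put
\begin{equation}
\cE=\frac{|\bq|\,(|\bq|+\omega)^{n-1}}{\omega_1\cdots\omega_n}\times
\begin{cases}1,&\lambda_3=\lambda_1,\\
\omega_*,&\lambda_3=-\lambda_1,\end{cases}
\qquad
\omega_*=\sum_{\Lambda_i=2\lambda_1}\omega_i .
\label{env}
\end{equation}
Fix any $L\ge1$. The sign $\lesssim$ means an inequality up to a constant
that depends only on $n$ and $L$. We prove three statements.
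\begin{itemize}
\item[\bf(A)] In the region
\begin{equation}
\omega\le L,\qquad |\bq|\le L,\qquad X_3\ge1/L
\label{reg}
\end{equation}
the sum of the moduli of all terms in our formula for $\cM$ is
$\lesssim\cE$.

\item[\bf(B)] The amplitude really has this size. Fix any $x_i>0$ and
$\bq$ with $X_3\ge1/L$, $|\bq|\le L$, and any helicities with $\cE\ne0$.
Let $\Omega$ be the set of emission directions with all $|\bz_i|\le L$.
For every $\eta>0$, the fraction of $\Omega$ on which $|\cM|\le\eta\,\cE$
is $\lesssim\eta^{\gamma}$, where $\gamma>0$ depends only on $n$.

\item[\bf(C)] In the region (\ref{reg}), evaluation of the formula in
floating-point arithmetic with small unit roundoff $u$ gives an error
$\lesssim u\,\cE$.
\end{itemize}
No lower bound on $|\bq|$, on the $x_i$ or on their ratios is assumed.

{\bf Three ingredients.} {\bf(i)} The real photons are treated as an
external field with nilpotent amplitudes \cite{BG,RS}. {\bf(ii)} The
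Dirac equation is replaced by a two-component equation of second order
\cite{FG}. {\bf(iii)} The wave functions are traded for a velocity field
and a density, as in the hydrodynamic form of quantum mechanics
\cite{Mad}. Each ingredient is well known. The point is to take as the
density the product of the {\it final and initial} wave functions. Every
step of the resulting recursion then contains a momentum transfer as a
factor.

\section{METHOD OF CALCULATION}

{\bf Light-cone variables.} Let $P_{1,2}$ be the light-like vectors along
the beams, with $2P_1P_2=s$. We write $A=(A^+,A^-,{\bf A})$, where
$A^+=2AP_2/s$ and $A^-=2AP_1$, so that
$AB=\frac12(A^+B^-+A^-B^+)-{\bf AB}$. Then
\begin{align}
&p_1=(1,1,{\bf0}),\qquad
p_3=\Big(X_3,\frac{1+\bp_3^2}{X_3},\bp_3\Big),\qquad
\ell\equiv\frac{2P_2}{s}=(0,2,{\bf0}),\nonumber\\
&k_i=x_i\,(1,\bz_i^2,\bz_i),\qquad
e_i=(0,\,2\bfe_i\bz_i,\,\bfe_i),\qquad
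\bfe_i=-\frac{\Lambda_i}{\sqrt2}\,(1,-\ii\Lambda_i).
\label{kin}
\end{align}
The polarization vectors $e_i$ are already complex conjugated. We put
$z_i=z_{ix}+\ii z_{iy}$ and $Q=q_x+\ii q_y$. In the impact factor
$q^+=0$.

For $S\subseteq N=\{1,\dots,n\}$, the symbols $k_S$, $x_S$, $\omega_S$
denote sums over $S$. The partial momentum transfers and the propagator
denominators are
\begin{align}
&q_S=p_3+k_S-p_1=q-k_{N\setminus S},\nonumber\\
&a_S=(2p_1-k_S)k_S,\qquad b_S=(2p_3+k_S)k_S=(2p_1+q_S)q_S .
\label{den}
\end{align}
For $S\ne\emptyset$ both denominators are positive in the jet kinematics;
see (\ref{low}).

{\bf Photons as an external field.} Let $t_i\propto{\rm e}^{\ii k_ir}$ be
commuting plane waves with nilpotent amplitudes, $t_i^2=0$. Put
$\nabla=-\ii\partial$. For finite series $F=\sum_SF_S\prod_{i\in S}t_i$
we have
\begin{equation}
(FH)_S=\sum_{T\subseteq S}F_T\,H_{S\setminus T},\qquad
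(\nabla F)_S=k_SF_S .
\label{conv}
\end{equation}
A series with $F_\emptyset=1$ has an inverse and a logarithm. With
$\cA=\sum t_ie_i$, define $PY=(-\nabla+\cA)Y$ and
$\bar Y\Pl=(\nabla+\cA)\bar Y$. These operators obey
\begin{equation}
\nabla(\bar YY)=(\bar Y\Pl)\,Y-\bar Y\,(PY).
\label{leib}
\end{equation}

Let $\Psi={\rm e}^{-\ii p_1r}(u_1+\dots)$ and
$\bar\Psi={\rm e}^{\ii p_3r}(\bar u_3+\dots)$ solve
$\gamma^\mu P_\mu\Psi=\Psi$ and $(\bar\Psi\Pl_\mu)\gamma^\mu=\bar\Psi$.
Overall plane waves are dropped when coefficients are taken. The
coefficients
\[
\Psi_S=\frac1{1-\hat p_1+\hat k_S}\sum_{i\in S}\hat e_i\Psi_{S\setminus i},
\qquad
\bar\Psi_S=\sum_{i\in S}\bar\Psi_{S\setminus i}\,\hat e_i\,
\frac1{1-\hat p_3-\hat k_S}
\]
sum all orders of emission of the photons in $S$. Hence
$j^\mu=(\bar\Psi\gamma^\mu\Psi)_N$ is the sum of the $(n+1)!$ diagrams.
In the conventions of \cite{CSS},
$J_1=(4\pi\alpha)^{(n+1)/2}\,\ell j/\sqrt2$, that is,
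\begin{equation}
\cM=\tfrac12\sqrt{X_3}\;\ell j .
\label{Mdef}
\end{equation}

{\bf Two components instead of four.} We use the chiral representation
\[
\hat A=\begin{pmatrix}0&\sigma(A)\\ \tilde\sigma(A)&0\end{pmatrix},\qquad
\sigma(A)=\begin{pmatrix}A^+&A_x-\ii A_y\\ A_x+\ii A_y&A^-\end{pmatrix},
\]
where $\tilde\sigma$ is the adjugate of $\sigma$. A bispinor is
$u=(\xi,\chi)$, with $\bar u=(\chi^\dagger,\xi^\dagger)$. The light-cone
helicity states, which are the usual ones to the accuracy of the jet
approximation, are
\begin{align*}
\lambda=+\tfrac12:&\quad \sqrt{p^+}\,\xi=(p^+,\,p_x+\ii p_y),
&&\sqrt{p^+}\,\chi=(1,0),\\
\lambda=-\tfrac12:&\quad \sqrt{p^+}\,\xi=(0,1),
&&\sqrt{p^+}\,\chi=(-p_x+\ii p_y,\,p^+).
\end{align*}
Let $G$ be the $2\times2$ matrix whose columns are the upper halves of
$\Psi$ for $\lambda_1=+\frac12$ and $-\frac12$; then $G_\emptyset=1$. Let
$\bar G$ be the row formed by the first two components of
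$\sqrt{X_3}\,\bar\Psi$. The square of the Dirac operator is
$P^2+\sum t_i\hat e_i\hat k_i$, and therefore
\begin{equation}
P^2G=(1-f)\,G,\qquad \bar G\Pl{}^2=\bar G\,(1-f),\qquad f=\sum_it_if_i .
\label{sec}
\end{equation}
Here $f_i=\sigma(e_i)\tilde\sigma(k_i)$, or explicitly
\begin{equation}
f_i=\sqrt2\,x_i\,\delta_{\Lambda_i,-1}\,\cN(z_i),\qquad
\cN(z)=\begin{pmatrix}-z&1\\-z^2&z\end{pmatrix},\qquad \cN(z)^2=0 .
\label{f}
\end{equation}

Let $\Gamma$ project on the upper components. The two Dirac equations
give
\[
\bar\Psi\gamma^\mu\Psi
=\bar\Psi\gamma^\mu\Gamma\Psi+\bar\Psi\gamma^\mu(1-\Gamma)\Psi
=(\bar\Psi\Pl_\nu)\gamma^\nu\gamma^\mu\Gamma\Psi
+\bar\Psi\gamma^\mu\gamma^\nu\Gamma P_\nu\Psi .
\]
We split $\gamma^\nu\gamma^\mu$ into its symmetric and antisymmetric
parts and apply (\ref{leib}) to the latter. For any vector $\varepsilon$
this gives
\begin{align}
&\sqrt{X_3}\;\varepsilon j=\varepsilon C_N+\big(\bar G\,\Sigma(\varepsilon)\,G\big)_N,
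\label{gordon}\\
&C^\mu=(\bar G\Pl{}^\mu)\,G+\bar G\,(P^\mu G),\qquad
\Sigma(\varepsilon)=\sigma(q)\tilde\sigma(\varepsilon)-q\varepsilon .
\nonumber
\end{align}

{\bf The velocity field.} Let $\phi={\rm e}^{-\ii p_1r+W}$, with
$W_\emptyset=0$, solve the scalar equation $P^2\phi=\phi$. Then
$P\phi=(p_1+\pi)\phi$ with $\pi=\cA-\nabla W$, and the equation becomes
$(p_1+\pi)^2-\nabla_\mu\pi^\mu=1$. Its coefficients are
$(2p_1-k_S)\pi_S+(\pi^2)_S=0$. Solving for $W_S$, we find
$\pi_\emptyset=0$ and
\begin{equation}
\pi_i=e_i-k_i\,\frac{p_1e_i}{p_1k_i},\qquad
\pi_S=-\frac{k_S}{a_S}\,(\pi^2)_S\quad(|S|\ge2).
\label{pi}
\end{equation}
In components,
\begin{equation}
\pi_i^\pm=\mp\frac{2\bfe_i\bz_i}{d_i},\qquad
\boldsymbol\pi_i=\bfe_i-\frac{2\bfe_i\bz_i}{d_i}\,\bz_i .
\label{pi1}
\end{equation}

To include spin, put $G=\phi U$ and $V=U^{-1}$. Since
$P(\phi U)=\phi\,(p_1+\pi-\nabla)U$, Eq.~(\ref{sec}) turns into
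$[\nabla^2-2(p_1+\pi)\nabla+f]\,U=0$. Thus $U_\emptyset=V_\emptyset=1$
and
\begin{equation}
U_S=\frac{(fU-2\pi_\mu\nabla^\mu U)_S}{a_S},\qquad
V_S=-\big((U-1)V\big)_S .
\label{UV}
\end{equation}
The matrix velocity field $\Pi$ is defined by $P^\mu G=G\,(p_1+\Pi)^\mu$,
which gives
\begin{equation}
\Pi^\mu=\pi^\mu-V\,\nabla^\mu U,\qquad \Pi_\emptyset=0 .
\label{Pi}
\end{equation}
The quantities $\pi$, $U$, $V$, $\Pi$ do not depend on $q$. They are built
from $\pi_i$ and $f_i$, so each of their terms is gauge invariant.

{\bf The continuity equation.} Define the row $\rho$ by
$\bar GG={\rm e}^{\ii(p_3-p_1)r}\rho$. By (\ref{leib}),
$C=2\bar GG\,(p_1+\Pi)+\nabla(\bar GG)$, so that
\begin{equation}
C_S^\mu=(2p_1+q_S)^\mu\rho_S+2(\rho\,\Pi^\mu)_S .
\label{CS}
\end{equation}
Equations (\ref{leib}) and (\ref{sec}) give
$\nabla_\mu C^\mu=(\bar G\Pl{}^2)G-\bar G(P^2G)=0$. Hence $q_SC_S=0$,
and with (\ref{den})
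\begin{equation}
\rho_S=-\frac{2}{b_S}\,q_{S\mu}\,(\rho\,\Pi^\mu)_S\qquad(S\ne\emptyset).
\label{rho}
\end{equation}
The initial value is $\rho_\emptyset=(1,0)$ for $\lambda_3=+\frac12$ and
$\rho_\emptyset=(-p_{3x}-\ii p_{3y},\,X_3)$ for $\lambda_3=-\frac12$.
Iteration gives
\begin{equation}
\rho_S=\rho_\emptyset\sum_{(B_1,\dots,B_r)}
\frac{-2q_{S_1}\Pi_{B_1}}{b_{S_1}}\cdots\frac{-2q_{S_r}\Pi_{B_r}}{b_{S_r}},
\qquad S_j=B_1\cup\dots\cup B_j ,
\label{chain}
\end{equation}
where the sum is over the ordered partitions of $S$ into non-empty
blocks. Each small denominator $b_{S_j}$ now comes with a small numerator
$q_{S_j}$.

\section{IMPACT FACTOR FOR THE MULTIPLE BREMSSTRAHLUNG}

{\bf General formula.} Put $Z^\mu=(\rho\,\Pi^\mu)_N$. We insert
(\ref{CS}) and $\rho_N=-2qZ/b_N$ into (\ref{gordon}), and use
$\bar G\,\Sigma\,G=\bar GG\,V\Sigma U$. The result is
\begin{equation}
\sqrt{X_3}\;\varepsilon j=2\,\varepsilon Z
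-2\,\varepsilon(2p_1+q)\,\frac{qZ}{b_N}
+\big(\rho\,V\,\Sigma(\varepsilon)\,U\big)_N .
\label{exact}
\end{equation}
The condition $q^+=0$ has not been used. So (\ref{exact}) is the complete
tree-level current at any energy, wherever the denominators are non-zero.

Now take $q^+=0$ and $\varepsilon=\ell$. Then $b_N=q^--\bq^2$ and
$2qZ=q^-Z^+-2\bq{\bf Z}$, so the terms $q^-Z^+$ drop out. Also
$\Sigma(\ell)=2Q\sigma_-$ with
$\sigma_-=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$.
Equation (\ref{Mdef}) becomes
\begin{equation}
\boxed{\;\cM=\cD(Z)+Q\,\big(\rho\,V\sigma_-U\big)_N,\qquad
\cD(A)\equiv\frac{2\,\bq{\bf A}-\bq^2A^+}{b_N}\;}
\label{main}
\end{equation}
The two entries of this row correspond to $\lambda_1=+\frac12$ and
$-\frac12$. All ingredients are given by (\ref{f}),
(\ref{pi})--(\ref{Pi}) and (\ref{rho}).

From now on we take $\lambda_3=+\frac12$. We write
$\cM=(\cM^{\rm c},\cM^{\rm f})$ for the helicity-conserving and
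helicity-flip amplitudes, and similarly $\rho=(\rho^{\rm c},\rho^{\rm f})$.
The sum $\omega_*$ then runs over the photons with $\Lambda_i=-1$. The
remaining amplitudes are to be taken from the parity relation
\begin{equation}
\cM^{-\Lambda_1\dots-\Lambda_n}_{-\lambda_1\,-\lambda_3}
=(-1)^{n+\lambda_1-\lambda_3}
\big(\cM^{\Lambda_1\dots\Lambda_n}_{\lambda_1\,\lambda_3}\big)^* .
\end{equation}

{\bf Single bremsstrahlung.} For $n=1$ we have $a=xd$ and $b=xd'/X_3$,
where $d'=1+(\bz-\bq)^2$. Put
\begin{equation}
A=\frac{X_3}{a}-\frac1b=\frac{\bq^2-2\bq\bz}{d\,b}.
\quad\text{Then}\quad
\cD(k)=-aA,\quad
{\cal S}\equiv\cD(\pi_1)=2A\,\bfe\bz+\frac{2\,\bfe\bq}{b}.
\label{one}
\end{equation}
Here $U_1=f_1/a$, $\Pi_1=\pi_1-kf_1/a$ and $2qk=b-a$. For $\Lambda=+1$,
Eq.~(\ref{main}) gives $\cM=({\cal S},0)$. For $\Lambda=-1$ it gives
\[
\cM=(1,0)\big({\cal S}+Af_1-\sqrt2\,xQ/b\big)
=\big(X_3\,{\cal S},\ \sqrt2\,xA\big).
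\]
These are the amplitudes of \cite{CSS}.

{\bf Double bremsstrahlung.} For $\Lambda_1=\Lambda_2=+1$ we have $U=1$
and $\pi_1\pi_2=(z_1^*-z_2^*)^2/(d_1d_2)$. Hence
\begin{equation}
\cM^{\rm c}=-2\left[\frac{(z_1^*-z_2^*)^2}{d_1d_2}\,
\frac{\cD(k_1+k_2)}{a_{12}}
+\frac{(q-k_2)\pi_1}{b_1}\,\cD(\pi_2)
+\frac{(q-k_1)\pi_2}{b_2}\,\cD(\pi_1)\right].
\end{equation}
For $|\bq|\sim\omega_1\sim\omega_2\sim\kappa\ll1$ each term is of order
$1$. The expression for the same amplitude in \cite{CSS} contains the term
$2X_3z_1^*Q^*/(a_1a_{12})$, which is of order $1/\kappa$.

\section{SIZE OF THE INDIVIDUAL TERMS}
\label{sec:up}

{\bf Notation.} We write all scalar products in light-cone components,
using (\ref{kin}), (\ref{f}), (\ref{pi1}) and
\begin{equation}
q_S^+=-x_{N\setminus S},\qquad
q_S^-=k_S^-+\frac{x+(\bq-\bk_N)^2}{X_3},\qquad
\bq_S=\bq-\bk_{N\setminus S}.
\label{qS}
\end{equation}
For any quantity $F$ in our formulae, multiply out all numerators and
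leave the denominators $d_i$, $X_3$, $a_S$, $b_S$ intact. Let $\mj F$ be
the sum of the moduli of the resulting terms. For vectors and matrices we
take the largest component. Statement (A) says that $\mj\cM\lesssim\cE$.

{\bf Elementary bounds.} All components of $k_i$ are at most $2\omega_i$
in modulus. In the region (\ref{reg}) we therefore have
\[
\mj{k_S}\lesssim\omega_S,\quad \mj{\pi_i}\lesssim1,\quad
\mj{f_i}\lesssim\omega_*,\quad \mj{q_S}\lesssim\kappa\lesssim1,\quad
\mj{p_3}\lesssim1 .
\]
For the denominators we find
\begin{equation}
a_S=x_S+(1-x_S)\,k_S^-+\bk_S^2\ge2X_3\,\omega_S,\qquad
b_S\ge2p_3k_S\ge\frac{\omega_S}{p_1p_3}.
\label{low}
\end{equation}
The second chain uses $k_S^2\ge0$ and, in the rest frame of $p_1$, the
inequality $p_3^0-|\vec p_3|\ge1/(2p_3^0)$. Thus
$a_S,\,b_S\gtrsim\omega_S$.

{\bf Proof of (A).} Every term of $\cM$ is linear in each $e_i$. We may
therefore multiply $e_i$ by $\omega_i/\kappa\le1$. After this rescaling
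$\mj{\pi_i}\lesssim\omega_i/\kappa$ and
$\mj{f_i}\lesssim\omega_*\omega_i/\kappa$, and we have to show that
\begin{equation}
\mj{\cM^{\rm c}}\lesssim|\bq|/\kappa,\qquad
\mj{\cM^{\rm f}}\lesssim\omega_*|\bq|/\kappa .
\label{goal}
\end{equation}
We establish four bounds for $S\ne\emptyset$, using induction on $|S|$.

(a) $\mj{\pi_S}\lesssim\omega_S/\kappa$. In (\ref{pi}) we have
$\mj{k_S}/a_S\lesssim1$. In each product in $(\pi^2)_S$ one factor is
$\lesssim\omega_S/\kappa$ and the other is $\lesssim1$.

(b) $\mj{U_S},\ \mj{V_S}\lesssim\omega_*/\kappa\le1$. In (\ref{UV}) both
$(fU)_S$ and $(\pi\nabla U)_S$ are $\lesssim\omega_*\omega_S/\kappa$,
because $(\nabla U)_\emptyset=0$. Division by $a_S$ gives the bound for
$U_S$. Each term of $V_S$ has a factor $U_T$ with $T\ne\emptyset$.

(c) $\mj{(V\nabla U)_S}\lesssim\omega_*\omega_S/\kappa$, by (b). So the
diagonal entries of $\Pi_S$ are $\lesssim\omega_S/\kappa$, and the
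off-diagonal entries are $\lesssim\omega_*\omega_S/\kappa$.

(d) $\mj{\rho_S^{\rm c}}\lesssim1$ and
$\mj{\rho_S^{\rm f}}\lesssim\omega_*$. These bounds hold for
$\rho_\emptyset$. If they hold for the proper subsets of $S$, then (c)
gives
\begin{equation}
\mj{(\rho\Pi)_S^{\rm c}}\lesssim\omega_S/\kappa,\qquad
\mj{(\rho\Pi)_S^{\rm f}}\lesssim\omega_*\omega_S/\kappa .
\label{Zb}
\end{equation}
The remaining factor in (\ref{rho}) is
$\mj{q_S}/b_S\lesssim\kappa/\omega_S$, which closes the induction.

The coefficients of $\cD$ are $\lesssim|\bq|/\omega$. With (\ref{Zb}) at
$S=N$, the first term of (\ref{main}) therefore obeys (\ref{goal}). The
second term is $\lesssim|\bq|\lesssim|\bq|/\kappa$. Its flip entry gets no
contribution from $U_\emptyset$, because the second column of $\sigma_-$
is zero. By (b) this entry is $\lesssim|\bq|\,\omega_*/\kappa$. This
proves (A).

\section{IMPACT FACTOR FOR PARALLEL PHOTONS AND THE LOWER BOUND}

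To prove (B) we first solve the recursions for parallel photons. We then
evaluate the solution at one complex emission angle, and finally return to
real, independent angles.

{\bf Explicit expression.} Let all $\bz_i=\bz$. This is the case of a
plane wave, where a closed solution is expected \cite{Vol}. Put $k=k_N$
and $\nu_i=x_i/x$, so that $k_S=\nu_Sk$, $a_S=\nu_Sa$ and $b_S=\nu_Sb$. The
quantities $a$, $b$, $A$ are those of (\ref{one}), and ${\cal S}_i$ is
${\cal S}$ with $\bfe=\bfe_i$. Further, let
\begin{align*}
&c=\frac1a-\frac1b=\frac{2qk}{ab},\qquad
s_i=-\frac{2q\pi_i}{b}=2c\,\bfe_i\bz+\frac{2\,\bfe_i\bq}{b},\\
&F=\sqrt2\,x\,\cN(z),\qquad h_\pm=\sum_{\Lambda_i=\pm1}t_i .
\end{align*}

We have $k^2=k\pi_i=0$ and $F^2=0$. The product $\pi_i\pi_j$ equals $1$
for opposite helicities and $0$ for equal ones. The recursions
(\ref{pi})--(\ref{Pi}) therefore terminate:
\[
U=1+\frac{h_-F}{a},\qquad V=1-\frac{h_-F}{a},\qquad
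\Pi=\sum_it_i\pi_i-\frac ka\,(2h_+h_-+f).
\]
Since $k\Pi=0$, Eq.~(\ref{rho}) reads $\nu_S\rho_S=(\rho T)_S$ with
$T=\sum t_is_i+c\,(2h_+h_-+f)$. The map $H_S\mapsto\nu_SH_S$ is a
derivation, and the coefficients of $T$ commute. Hence
\[
\rho=(1,0)\,{\rm e}^Y(1+c\,h_-F),\qquad
Y=\sum_i\frac{t_is_i}{\nu_i}
+\sum_{\Lambda_i=+1,\ \Lambda_j=-1}\frac{2c\,t_it_j}{\nu_i+\nu_j}.
\]
It follows that $\rho V=(1,0)\,{\rm e}^Y(1-h_-F/b)$. Using
$(1,0)\sigma_-=0$ and $(1,0)F\sigma_-=\sqrt2\,x\,(1,0)$, we obtain from
(\ref{main})
\begin{equation}
\cM=(1,0)\bigg\{{\rm e}^Y\bigg[(1+c\,h_-F)
\Big(\sum_it_i{\cal S}_i+2A\,h_+h_-\Big)+Af
-\frac{\sqrt2\,xQ}{b}\,h_-\Big(1+\frac{h_-F}{a}\Big)\bigg]\bigg\}_N .
\label{par}
\end{equation}
For example, if all $\Lambda_i=+1$, then
$\cM^{\rm c}={\cal S}_1s_1^{n-1}/(\nu_1\cdots\nu_n)$. For $n=2$ this
agrees with the amplitude of \cite{CSS} at $\bz_1=\bz_2$.

Every factor $1/d$ or $1/d'$ in (\ref{par}) comes with at least one $t_i$.
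At fixed $x_i$ and $\bq$, the function $R(\bz)=(dd')^n\cM$ is therefore a
polynomial in $z_x,z_y$. Its degree is bounded in terms of $n$.

{\bf A complex emission angle.} We evaluate $R$ at
\[
\bz_0=\ii\theta\,\bq/|\bq|,\qquad \theta=\sqrt{1-\delta},\qquad
0<\delta\le\tfrac12 .
\]
There $d=\delta$ and $d'=\delta+\zeta$, with
$\zeta=\bq^2-2\ii\theta|\bq|$. Thus
\begin{equation}
A=\frac{X_3\,\zeta}{x\,\delta\,d'},\qquad
c=\frac1x\Big(\frac1\delta-\frac{X_3}{d'}\Big)
=\frac{x\delta+\zeta}{x\,\delta\,d'} .
\label{Ac}
\end{equation}
Taking real and imaginary parts gives $|d'|\ge\delta$, $|\zeta|\ge|\bq|$
and $|x\delta+\zeta|\ge\max(x\delta,|\bq|)$. Consequently
\[
|c|\ge1/\delta,\qquad |Q/b|\le\delta\,\min(|A|,|c|).
\]
Moreover $|z|=\theta$ and $|2\bfe_i\bz_0|=\sqrt2\,\theta\ge1$. So
$s_i=2c\,\bfe_i\bz_0\,[1+O(\delta)]$ and
${\cal S}_i=2A\,\bfe_i\bz_0\,[1+O(\delta)]$. The constants in $O(\cdot)$,
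here and below, depend only on $n$.

Substitute $t_i=\nu_i\tau_i/(2c\,\bfe_i\bz_0)$. Let $\sum'$ run over the
photons with $\Lambda_i=-1$, for which $2\bfe_i\bz_0=\sqrt2\,z$, and put
$x_*=\sum'x_i$. Coefficient by coefficient in the $\tau_i$,
\begin{align*}
&Y=\sum\tau_i+O(\delta),&
&\sum t_i{\cal S}_i+2Ah_+h_-=\frac Ac\Big[\sum\nu_i\tau_i+O(\delta)\Big],\\
&c\,h_-F=\frac{\cN}{z}\,{\sum}'x_i\tau_i,&
&Af=\frac Ac\,\frac{\cN}{z}\,{\sum}'\nu_ix_i\tau_i,\\
&\frac{h_-F}{a}=O(1),&
&\frac{\sqrt2\,xQ}{b}\,h_-=\frac Ac\,O(\delta x_*).
\end{align*}
The product of $\exp\sum\tau_i$ with any non-zero monomial in the $\tau_i$
has top coefficient $1$. The leading terms of the braces in (\ref{par})
thus give $A/c$ times
\[
1+\frac{\cN}{z}\,{\sum_j}'x_j\Big(\sum_{i\ne j}\nu_i+\nu_j\Big)
=1+x_*\frac{\cN}{z}.
\]
Every contribution to the flip entry contains a factor $x_j$ with
$\Lambda_j=-1$. Therefore
\begin{equation}
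\cM(\bz_0)=A\,c^{\,n-1}\prod_i\frac{2\bfe_i\bz_0}{\nu_i}\;
\Big(1-x_*+O(\delta),\ \ x_*\big[z^{-1}+O(\delta)\big]\Big).
\end{equation}

Since $1-x_*\ge X_3\ge1/L$, we can fix $\delta=\delta(n,L)$ so that each
error is at most half of the leading term. Then (\ref{Ac}) gives
\begin{equation}
|R^{\rm c}(\bz_0)|\gtrsim\cE_0^{\rm c}\equiv
\frac{|\bq|\,(|\bq|+x)^{n-1}}{x_1\cdots x_n},\qquad
|R^{\rm f}(\bz_0)|\gtrsim\cE_0^{\rm f}\equiv x_*\,\cE_0^{\rm c}.
\label{Rz}
\end{equation}

{\bf Proof of (B).} Consider one of the two entries. On $\Omega$ we have
$x_i/2\le\omega_i\le L^2x_i$. Hence $\cE\lesssim\cE_0\lesssim\cE$, and
$\Omega$ lies in the region (\ref{reg}) with $L$ replaced by $L^2$.

All norms on the space of polynomials of bounded degree are equivalent.
The maximum of $|R|$ on the real disc $|\bz|\le1$ is therefore at least a
constant times its maximum on the complex unit ball, which contains
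$\bz_0$. On the real disc $dd'\lesssim1$. So (\ref{Rz}) implies
$\sup_\Omega|\cM|\gtrsim\cE_0$.

Now let the $\bz_i$ be independent. The polynomials $d_i$, $a_S/x_S$ and
$b_S/x_S$ lie between two positive constants on $\Omega$, by
Section~\ref{sec:up}. Multiplying $\cM$ by suitable powers of them, we get
a polynomial $\tilde R$ in $2n$ real variables, of degree at most some
$D(n)$. On $\Omega$ it satisfies $|\cM|\lesssim|\tilde R|\lesssim|\cM|$.

We use the Remez-type inequality of Brudnyi and Ganzburg \cite{BrG}. If
$p$ is a real polynomial of degree at most $D$ on a convex body
$\Omega\subset\mathbb R^l$, and $\Omega'\subset\Omega$ has positive
measure, then
\[
\sup_\Omega|p|\le\big(4l\,|\Omega|/|\Omega'|\big)^D\,\sup_{\Omega'}|p| .
\]
Apply it to the real and imaginary parts of $\tilde R$, with
$\Omega'=\{|\cM|\le\eta\,\cE\}$. This gives
$\cE_0\lesssim(|\Omega|/|\Omega'|)^D\,\eta\,\cE_0$. Hence
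$|\Omega'|/|\Omega|\lesssim\eta^{1/D}$, which is (B).

An exceptional set cannot be avoided, because helicity amplitudes have
zeros. For $n=1$, for instance, $\cM^{\rm f}$ vanishes on the line
$2\bq\bz=\bq^2$.

\section{ROUNDING ERRORS}

{\bf Proof of (C).} We use the standard model of floating-point arithmetic
\cite{Hig}: each operation has relative error $O(u)$, and there is no
overflow or underflow. The input is $x_i$, $\bz_i$ and $\bq$, and $u$ is
small in terms of $n$ and $L$.

The moduli of the terms of $a_S=(2p_1-k_S)k_S$ and $b_S=(2p_3+k_S)k_S$ add
up to $\lesssim\omega_S$. By (\ref{low}) these denominators are computed
with relative error $\lesssim u$. The same holds for $d_i$ and $X_3$. All
other operations are additions, multiplications, and divisions by these
denominators, and their number depends only on $n$. The computed $\cM$ is
therefore the sum of the terms of Section~\ref{sec:up}, each with a
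relative error $\lesssim u$. The total error is
$\lesssim u\mj\cM\lesssim u\,\cE$, as claimed.

With (B), the {\it relative} error of each non-zero helicity amplitude is
$\lesssim u/\eta$ outside a fraction $\lesssim\eta^\gamma$ of $\Omega$.
This holds however small $\bq$ and the $x_i$ are.

{\bf Number of operations.} With products taken as in (\ref{conv}), the
recursions need $O(3^n)$ operations for given photon helicities. The fast
subset convolution of \cite{BHKK} uses instead
\[
(FH)_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\sum_{r+r'=|S|}
\Big(\sum_{B\subseteq T,\,|B|=r}F_B\Big)
\Big(\sum_{B'\subseteq T,\,|B'|=r'}H_{B'}\Big).
\]
Applied in order of increasing $|S|$, it needs $O(n^22^n)$ operations,
against $O(n2^n)$ for the plain recursion for $\Psi_S$.

This variant adds products with overlapping sets $B,B'\subseteq S$, which
cancel. However, the estimates of Section~\ref{sec:up} for the rescaled
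quantities never use that the two subsets are disjoint. So (C) also holds
for the fast variant, provided that it is run with the rescaled vectors
$(\omega_i/\kappa)\,e_i$.

\section{SUMMARY}

{\bf 1.} Equation (\ref{main}) gives the tree-level bremsstrahlung impact
factor for any number of photons and all helicities, with exact mass
dependence. Each term is gauge invariant in the real photons and
proportional to $\bq$. The formula is one component of the current
(\ref{exact}), which involves no high-energy approximation.

{\bf 2.} Every helicity amplitude has the order of magnitude (\ref{env}),
for arbitrary ratios of the momentum transfer and the photon energies. The
upper bound holds throughout the region (\ref{reg}). The lower bound holds
on $\Omega$, outside a small set of directions.

{\bf 3.} The terms of (\ref{main}) obey the same bound as their sum. This
removes the compensations which remain in \cite{CSS} already for two
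photons, and it bounds the rounding error uniformly in the soft and
forward limits.

{\bf 4.} The formulae hold in the whole jet kinematics, but the constants
in the estimates depend on $n$ and $L$, and we have not evaluated them. We
claim no uniformity for $X_3\to0$, or for $|\bq|$ or $\omega$ much larger
than the electron mass. Lepton pair production has not been considered.

\end{document}
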